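\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\area}{\mathrm{area}}
\newcommand{\subdiv}{\mathcal{S}}

\title{Distance-Sensitive Planar Point Location with One Quadtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planar subdivision with $n$ edges in which each polygon $P_i$ has a query probability~$\gamma_i$. For connected subdivisions, Aronov, de Berg, Eppstein, Roeloffzen, and Speckmann gave a structure of size $O(n)$, built in $O(n\log n)$ expected time, that locates a point $p\in P_i$ in time
$O\bigl(\min\bigl(\log n,\,1+\log\frac{\area(P_i)}{\gamma_i\Delta_p^2}\bigr)\bigr)$,
where $\Delta_p$ is the distance from $p$ to the boundary of~$P_i$. We give a short proof of this theorem that needs neither a decomposition of the polygons nor an entropy-based search structure. It suffices to put one quadtree, split at approximate quantiles of the two coordinates, in front of an ordinary point-location structure. The construction is deterministic, and the subdivision may be disconnected. Separately, we give a simpler proof of the decomposition theorem behind the original argument, and improve its constant from $1/8$ to $\sqrt3/8$.
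\end{abstract}

\section{Introduction}

A point-location structure stores a planar subdivision so that the polygon containing a query point can be found quickly. For a subdivision with $n$ edges, $O(\log n)$ query time is possible with linear space, and this is optimal in the worst case. One can do better for points in polygons that are queried often. If the polygons have constant complexity and $P_i$ is queried with probability $\gamma_i$, then the entropy-based structures of Iacono~\cite{iacono} and of Arya, Malamatos, and Mount~\cite{amm} have expected query time $O(1+\sum_i\gamma_i\log(1/\gamma_i))$. For polygons of arbitrary complexity, Collette \emph{et al.}~\cite{collette} and Bose \emph{et al.}~\cite{odds} match the expected cost of the best linear decision tree up to a constant factor.

Aronov \emph{et al.}~\cite{aronov} obtained a guarantee for each individual query in polygons of arbitrary complexity: the query is fast whenever the point lies deep inside a likely polygon. Their proof first cuts every polygon into a linear number of convex regions, such that points far from the boundary lie in large regions. The regions are traced by a moving square with seven modes of motion, and they are computed from medial axes for an asymmetric convex distance function. The regions are then weighted and stored in a randomized entropy-based structure. The same paper has a much simpler solution, a depth-bounded quadtree backed by a worst-case structure, but only for subdivisions of the unit square with $\gamma_i=O(\area(P_i))$.

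\paragraph{Problem definition}
Let $\subdiv$ be a subdivision of a bounded planar domain into closed polygons $P_i$, with $n$ edges in total. The polygons may have holes. We are given numbers $\gamma_i\ge0$ with sum~1. (If the sum is smaller, scaling them up only strengthens the result.) For $p\in P_i$, let $\Delta_p$ be the Euclidean distance from $p$ to $\partial P_i$. The goal is to locate every such point in time
\begin{equation}\label{eq:goal}
O\left(\min\left(\log n,\;1+\log\frac{\area(P_i)}{\gamma_i\Delta_p^2}\right)\right).
\end{equation}
If $\gamma_i\Delta_p=0$, or if $p$ is outside the domain, the bound is read as $O(\log n)$. Logarithms are binary. We use the real RAM, without a floor function.

\paragraph{Our results}
In Section~\ref{sec:tree} we show that the depth-bounded quadtree solves the general problem once its grid lines are moved. We spread each $\gamma_i$ evenly over $P_i$ and place the lines so that no row or column receives more than twice its share of the probability. A node that contains both $p$ and a boundary point must span a strip that covers a constant fraction of the empty disk around~$p$. That strip has large probability, so the node has small depth. This proves the main theorem of~\cite{aronov}, with deterministic preprocessing and without assuming connectivity (Theorem~\ref{thm:main}). The only outside result used is classical point location.

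\begin{fact}[Sarnak and Tarjan~\cite{st}]\label{fact:pl}
Given a planar subdivision with $n$ edges and a fixed direction, one can build in $O(n\log n)$ time a structure of size $O(n)$ that reports in $O(\log n)$ time the face, edge, or vertex containing a query point, and the next edge or vertex hit by the ray from that point in the fixed direction.
\end{fact}

Several ingredients come from earlier work. The depth-bounded quadtree with a backup structure is that of~\cite[Section~3]{aronov}, and the odds-on trees of Bose \emph{et al.}~\cite{odds} likewise place a shallow tree, adapted to the query distribution, in front of a backup. Searching by halving the range of a distribution function goes back to Gilbert and Moore~\cite{gm} and Mehlhorn~\cite{mehlhorn}. Arya, Cheng, Mount, and Ramesh~\cite{acmr} rescale both axes by their distribution functions to bound the expected cost of point location when the two query coordinates are independent. Our contribution is the observation that the two marginals alone give the pointwise bound~\eqref{eq:goal}, with no independence assumption.

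The decomposition theorem of~\cite{aronov} is thus not needed for point location. Since it is of interest in itself, we reprove it in Section~\ref{sec:decomp}. We keep the idea from~\cite{aronov} of recursively growing a shape from a corner until it reaches a vertex. Our shape is an equilateral triangle that the polygon's edges may clip, so it never has to move.

\section{Depth-bounded quadtree on a balanced grid}\label{sec:tree}

Give the plane density $\rho_i=\gamma_i/\area(P_i)$ on $P_i$, and density zero outside the domain. The \emph{mass} of a set is the integral of the density over it, so the total mass is~1. Let $D=\lceil\log\sqrt n\rceil$ and $k=2^D$. A \emph{balanced grid} divides the bounding box of $\subdiv$ by axis-parallel lines into $k$ columns and $k$ rows, each of mass at most~$2/k$.

We build a quadtree on such a grid. Its nodes are closed rectangles, and its root is the bounding box. A node is \emph{empty} if it meets no edge of~$\subdiv$. A node that is empty or has depth $D$ is a leaf. Any other node is split into four children by its middle vertical and middle horizontal grid line. Thus a node of depth $d$ spans $k/2^d$ columns and $k/2^d$ rows. An empty leaf lies within one face of $\subdiv$ and stores that face. We also keep the structure of Fact~\ref{fact:pl} as a backup.

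\paragraph{Preprocessing}
We compute first the grid and then the tree.

\begin{lemma}\label{lem:grid}
A balanced grid can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
The areas, and hence the densities, take $O(n)$ time to compute. Let $f(x)$ be the integral of the density along the vertical line at~$x$. If this line contains no vertex, then
\[
f(x)=\sum_{e\text{ crossing the line}}(\rho_e^--\rho_e^+)\,y_e(x),
\]
where $y_e(x)$ is the height of edge $e$ at $x$, and $\rho_e^-$ and $\rho_e^+$ are the densities just below and above~$e$. So $f$ is linear on each interval between consecutive $x$-coordinates of vertices. We find all these linear functions by sorting the vertices and keeping a running sum: the term of a non-vertical edge is added at its left end and subtracted at its right end.

Let $g$ be the step function that replaces $f$ by its average on each interval. Then $\int g=1$, and one scan, taking $O(n+k)$ time, cuts the bounding box into $k$ columns over each of which $g$ has integral~$1/k$. A nonnegative linear function on an interval is at most twice its average, so $f\le2g$ and each column has mass at most~$2/k$. The rows are found in the same way.
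\end{proof}

\begin{lemma}\label{lem:tree}
The quadtree has size $O(n)$ and can be built from the grid in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
There are $O(4^D)=O(n)$ nodes, which we create level by level. A node is empty if and only if it contains no vertex and none of its four sides meets an edge. To test the first condition, we pass the vertices in each node on to its children. A vertex lies in at most four nodes of a level, so this costs $O(n)$ per level. To test the second condition, and to find the face of an empty leaf, we make $O(1)$ queries per node to the structures of Fact~\ref{fact:pl} for the horizontal and the vertical direction.
\end{proof}

\paragraph{Querying}
A point outside the bounding box is reported to be outside the domain. For any other point we walk down to a leaf containing it, using two comparisons per level. If the leaf is empty we return its face, and otherwise we ask the backup structure. This is correct and always takes $O(\log n)$ time.

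\begin{lemma}\label{lem:query}
Let $p\in P_i$ with $\gamma_i\Delta_p>0$, and put $L=1+\log\frac{1}{\rho_i\Delta_p^2}$. Every non-empty node containing $p$ has depth at most~$L$, and the query for $p$ takes $O(L)$ time.
\end{lemma}
\begin{proof}
Suppose a node of depth $d$ contains $p$ and a point $q$ of an edge. Since $|pq|\ge\Delta_p$, the two points differ by at least $r=\Delta_p/\sqrt2$ in some coordinate. By symmetry we may assume $q_x\ge p_x+r$. The rectangle
\[
[p_x,\;p_x+r]\times[p_y-r,\;p_y+r]
\]
lies in the disk of radius $\Delta_p$ around $p$, and hence in~$P_i$. Its mass is therefore $2r^2\rho_i=\rho_i\Delta_p^2$. It is covered by the $k/2^d$ columns that the node spans, so
\[
\rho_i\Delta_p^2\;\le\;\frac{k}{2^d}\cdot\frac2k\;=\;2^{1-d},
\]
which says that $d\le L$.

We have $L\ge1$, because the rectangle has mass at most~1. The walk visits only non-empty nodes before its last one, so it takes $O(L)$ time. The backup is used only if $p$ lies in a non-empty node of depth~$D$. In that case $\log n\le2D\le2L$, so the backup also takes $O(L)$ time.
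\end{proof}

Since $L$ is the second term in~\eqref{eq:goal}, Lemmas~\ref{lem:grid}--\ref{lem:query} prove the main theorem.

\begin{theorem}\label{thm:main}
For any planar polygonal subdivision with $n$ edges, connected or not, and any probabilities $\gamma_i$ on its polygons $P_i$, one can build deterministically in $O(n\log n)$ time a structure of size $O(n)$ that locates every point $p\in P_i$ in time
\[
O\left(\min\left(\log n,\;1+\log\frac{\area(P_i)}{\gamma_i\Delta_p^2}\right)\right).
\]
\end{theorem}

\section{Decomposing a simple polygon with clipped triangles}\label{sec:decomp}

This section is independent of the previous one. Let $P$ be a simple polygon with $n$ vertices, and let $\Delta_p$ be the distance from $p$ to~$\partial P$. As in~\cite{aronov}, a decomposition of $P$ may have T-junctions, and it has the \emph{$\alpha$-distance property} if $\area(R)\ge\alpha\Delta_p^2$ for every region $R$ and every $p\in R$.

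A \emph{lattice} line, ray, or segment is one whose angle with the $x$-axis is a multiple of~$60^\circ$. After a small rotation of $P$, no lattice line contains two vertices.\footnote{Sort the vertices by their projections perpendicular to each of the three lattice directions. If $\delta$ is the smallest nonzero gap and $M$ is an upper bound on the diameter of $P$, then any positive angle below $\delta/M$ will do.} A \emph{chord} of a polygon is a segment that joins two boundary points and otherwise lies in the interior.

\paragraph{A decomposition with pentagons}
A \emph{pocket} is a simple polygon $Q\subseteq P$ bounded by two lattice segments $va$ and $vb$, its \emph{legs}, and by a path in $\partial P$ from $a$ to $b$, its \emph{chain}. A piece bounded by one lattice segment and a chain counts as a pocket, with $v$ the midpoint of the segment. The vertices of $P$ on the chain, other than $a$ and $b$, are the \emph{inner vertices} of~$Q$.

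We cut $P$ into two pockets along any lattice chord. While a pocket $Q$ remains, we apply to it the first of these rules that fits.
\begin{enumerate}
\item If the angle at $v$ exceeds $60^\circ$, cut along all lattice chords of $Q$ that start at~$v$.
\item If $Q$ has no inner vertex, it is a triangle. Output it.
\item If the angle at $a$ or $b$, say at $a$, exceeds $180^\circ$, cut along the chord that prolongs $va$ beyond~$a$.
\item View $Q$ so that the bisector of its angle at $v$ points upward; horizontal lines are then lattice lines. Start a horizontal chord $s$ just above $v$, and raise it, with its ends sliding along $\partial Q$, until it first contains an inner vertex~$w$. Output the region swept.
\end{enumerate}

\begin{lemma}\label{lem:shape}
Every piece left over by a rule is a pocket. Every output region $R$ is convex, has at most five sides, and satisfies $\area(R)\ge\frac{\sqrt3}{4}\Delta_p^2$ for all $p\in R$.
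\end{lemma}
\begin{proof}
The chords in Rules~1 and~3 run directly away from $v$, so they end on the chain. Hence Rule~1 leaves at most five pockets, each with angle $60^\circ$ at~$v$, and Rule~3 leaves two pockets.

In Rule~4 the ends of $s$ start on the legs. Suppose that one end reaches $a$ before the sweep stops, and let $e$ be the edge of the chain at~$a$. This edge is not in a lattice direction and Rule~3 does not apply, so the angle at $a$ is less than~$180^\circ$. If $e$ went down from $a$, then, as it cannot enter the swept area, it would carry the other end of~$s$. The chain would then be the single segment $ab$, which Rule~2 excludes. So $e$ goes up, and the end of $s$ follows it until the sweep stops. The same holds at~$b$.

Thus $R$ is bounded on the left and on the right by part of a leg and possibly part of one edge, and on top by the final segment $s$, which may be a point. All its angles are convex. The vertex $w$ is the only vertex of $P$ on $s$, and it divides $s$ into at most two chords of~$Q$. Beyond each chord lies a piece bounded by that chord, possibly the unswept part of one leg, and part of the chain. Such a piece is a pocket.

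Now let $R$ be output by Rule~2 or~4. Let $T$ be the smallest equilateral triangle that contains $R$ and shares its $60^\circ$ corner at~$v$. Then $\partial R\subseteq\partial T\cup\partial P$. Let $p$ be an interior point of~$R$. Since $R$ touches $\partial P$, the side length of $T$ is at least~$\Delta_p$. Shrink $T$ towards $p$ to a triangle $T'$ of side length~$\Delta_p$. The interior of $T'$ contains $p$ and avoids both $\partial T$ and $\partial P$, so it lies in~$R$. Hence $\area(R)\ge\area(T')=\frac{\sqrt3}{4}\Delta_p^2$. By continuity this also holds for $p\in\partial R$.
\end{proof}

\begin{lemma}\label{lem:count}
The rules are applied $O(n)$ times in total.
\end{lemma}
\begin{proof}
In Rule~3 the point $a$ is a vertex of $P$, and after the cut no piece has an angle above $180^\circ$ there. So Rule~3 is applied at most $n$ times. A pocket contains a neighborhood in $P$ of each of its inner vertices. After Rule~4 the vertex $w$ belongs to an output region, so it is never an inner vertex again. So Rule~4 is also applied at most $n$ times. The first cut and these two rules create at most $4n+2$ pockets. Rule~1 splits each of them into at most five, and it does not apply to the resulting parts.
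\end{proof}

To carry out Rule~4 quickly we use a standard structure for approximate shortest paths.

\begin{fact}[Clarkson~\cite{clarkson}; see also {\cite[Section~3.1]{lst}}]\label{fact:cone}
Fix a closed cone $C$ with its apex at the origin, an acute opening angle, and its bisector pointing upward. In $O(n\log n)$ time one can preprocess $P$ so that, for any $z\in P$, the lowest vertex of $P$ in $z+C$ that is visible from $z$ can be found in $O(\log n)$ time.
\end{fact}

The size of the opening angle is immaterial, since a vertical stretch preserves visibility and the order of heights. We build this structure for each of the six $60^\circ$ cones between lattice rays.

\begin{lemma}\label{lem:time}
After $O(n\log n)$ preprocessing, each application of a rule takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
We store a pocket by $v$, $a$, $b$, and the first and last edge of its chain. This determines the applicable rule in constant time. Rules~1 and~3 need $O(1)$ ray-shooting queries in lattice directions, which Fact~\ref{fact:pl} provides. In Rule~4, the region $R$ and the new pockets follow in constant time once $w$ is known.

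Let $v+C$ be the cone spanned by the legs. We query Fact~\ref{fact:cone} with the point $z$ obtained by moving $v$ upward by a symbolic infinitesimal amount. The vertex $w$ is interior to $v+C$, so it lies in $z+C$, and it is visible from $z$ because $R$ is convex. Below the height of $w$, the set $R\cap(z+C)$ contains no vertex of $P$, and a ray from $z$ within $z+C$ can leave $R$ only by crossing an edge of~$P$. So the query returns~$w$.
\end{proof}

\paragraph{From pentagons to quadrilaterals and triangles}
As in~\cite{aronov}, we finish by halving the regions that have too many sides. One cut per pentagon is enough.

\begin{theorem}\label{thm:decomp}
Any simple polygon with $n$ vertices can be decomposed in $O(n\log n)$ time into $O(n)$ triangles and convex quadrilaterals with the $(\sqrt3/8)$-distance property.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:shape}, \ref{lem:count}, and~\ref{lem:time}, it remains to cut a convex pentagon into two parts of equal area with at most four sides each. Call a vertex \emph{heavy} if the triangle it forms with its two neighbors has more than half the area. The triangles of non-adjacent vertices have disjoint interiors, so at most two vertices are heavy. Hence one of the five vertices, say $u$, has no heavy neighbor. The area-bisecting segment from $u$ then ends on the side opposite $u$, and it is the required cut.
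\end{proof}

\section{Conclusions}

The distance-sensitive query bound follows from one fact: a quadtree node that contains $p$ and meets an edge spans a strip of mass at least $\gamma_i\Delta_p^2/\area(P_i)$. The shapes of the polygons play no role in this, so the method that Aronov \emph{et al.} used for a special case covers all subdivisions and all probabilities after a change of grid. Their decomposition theorem also has a short proof, once the growing shape may be clipped by the boundary.

Our decomposition still uses both quadrilaterals and T-junctions. We have not settled the questions from~\cite{aronov} of whether a linear number of triangles with T-junctions, or of quadrilaterals without them, can have the distance property.

\end{document}
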